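# Cutoff-Free Calculation of Dark Matter-Electron Scattering in Crystals at Large Momentum Transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** All-electron calculations of dark matter-electron scattering in crystals truncate the valence and conduction response at a finite momentum, and assume that screening disappears at large momentum transfer $q$. We remove the truncation and show that the assumption fails. For $q\gtrsim Z\alpha m_e$ we derive the crystal form factor in closed form, for all partial waves and to all orders in $Z\alpha m_e/q$, with an error bound independent of the crystal size. We prove that its $q\to\infty$ limit also holds for fully interacting electrons. Within the random phase approximation, we prove that the energy-integrated screening factor tends to a limit strictly below one, and we give a prescription whose error is uniform in $q$. For an amplitude linear in $q$, we estimate that 80–90% of the $s\to s$ rate in silicon and germanium lies beyond the cutoffs of the most recent calculation.

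## 1 Introduction

Silicon and germanium detectors search for sub-GeV dark matter (DM) by counting electrons promoted across the band gap. Because halo DM is slow, depositing an energy $\omega$ requires a momentum transfer $q\gtrsim\omega/v$. Heavy mediators, high thresholds and momentum-dependent couplings therefore probe the wave functions close to the nuclei.

Early rate estimates used atomic orbitals [1, 2], and Ref. [3] used density functional theory (DFT) with pseudopotentials. Reference [4] pointed out the need to restore the short-distance part of the wave functions. Griffin et al. [5] combined this all-electron reconstruction with core and free states in `EXCEED-DM` [5, 6], and found large enhancements for heavy mediators. Their valence and conduction states are cut off at about $12\,\alpha m_e$. Screening was incorporated through the dielectric function in Refs. [7, 8].

Later, `QCDark` [9] treated all electrons in a Gaussian basis. The most complete calculation, `QCDark2` [10], adds screening in the random phase approximation (RPA) with local field effects, i.e. the off-diagonal elements of the dielectric matrix. For Si (Ge) it drops these effects above $8$ ($7$) $\alpha m_e$ and stops at $25$ ($20$) $\alpha m_e$.

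For atomic orbitals, the leading power of $1/q$ is known to be fixed by the wave functions at the nucleus [11, 12]. That power law requires $q\gg 4Z\alpha m_e$, far above these cutoffs. Our aim is to describe the crystal response from $q\sim Z\alpha m_e$ upward, including screening.

### 1.1 Overview of the Calculation and Key Results

We use atomic units, so momenta are measured in $\alpha m_e=3.73$ keV and energies in $27.2$ eV. The electrons are non-relativistic. There are $N_a$ nuclei of charge $Z$, fixed at positions $\mathbf R_a$ in a periodic box of volume $V$.

**Closed form.** Near each nucleus, an orbital is described by a $q$-independent amplitude $A(\mathbf n)$ on the unit sphere. The form factor $f_{i\to f}=\int e^{i\mathbf q\cdot\mathbf r}\psi_f^*\psi_i\,d^3r$ is

$$
f_{i\to f}(\mathbf q)=\frac{16\pi Z}{q^4}\sum_a e^{i\mathbf q\cdot\mathbf R_a}\Big[\big\langle A^*_{f,a}(\mathbf n')\,\mathcal K(\mathbf n',\mathbf n)\,A_{i,a}(\mathbf n)\big\rangle+e_a\Big],\tag{1.1}
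$$

$$
\mathcal K=e^{-ixs_z}\Big[J_0(xs)-i\frac{s_z}{s}J_1(xs)\Big],\qquad x=\frac{4Z}{q}.\tag{1.2}
$$

Brackets denote averages over directions, and the $z$ axis is along $\mathbf q$. The vector $\mathbf s$ is $(\mathbf n+\mathbf n'')/2$, where $\mathbf n''$ is $\mathbf n'$ rotated by $\pi$ about $z$. The error $e_a$ is bounded in Eq. (3.4). For $s\to s$ transitions the kernel reduces to $2J_1(x)\sin x/x^2$.

**Interacting electrons.** The $q\to\infty$ limit holds for exact many-electron eigenstates, with the transition density at the nucleus as its coefficient (Sec. 3.4).

**Screening.** The ratio of screened to unscreened response does not tend to one at large $q$ (Sec. 3.5). In an electron gas at the valence density of Si, its low-energy limit lies between 0.33 and 0.50.

Every number we derive comes from evaluating the formulas by hand. We perform no new band structure calculation.

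## 2 Electronic States

We first state our assumption on the potential, then introduce the solutions that describe the region near a nucleus, and finally match crystal orbitals onto them.

### 2.1 The Crystal Potential

Orbitals obey $(-\frac12\Delta+V_{\rm eff})\psi=E\psi$ with a local potential. Let $r$ be the distance to the nearest nucleus, and define $w=V_{\rm eff}-E+Z/r$. We assume there is a screening length $b$, with $\eta\equiv1/(Zb)\le1$, such that for every multi-index $\beta$

$$
|\partial^\beta w|\le c_\beta\frac Zb\,r^{-|\beta|}\quad(r<2b),\qquad
|\partial^\beta(V_{\rm eff}-E)|\le c_\beta\frac Zb\,b^{-|\beta|}\quad(r>b/2).\tag{2.1}
$$

We also take the nuclei to be at least $4b$ apart, and $V/N_a\le c_0b^3/\eta^2$. The potential need not be spherical.

The Thomas–Fermi value $w(0)\simeq1.8Z^{4/3}$ gives $\eta\simeq1.8Z^{-2/3}$, about 0.3 for Si and 0.2 for Ge. Equation (2.1) allows $|E|\lesssim\eta Z^2$, which exceeds 1 keV in both targets. Valence, conduction, shallow core and free states are thus treated together.

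In the rest of this section and in Sec. 3.2, we rescale lengths so that $Z=1$ and normalize $\sup|\psi|=1$. Constants $C$ never depend on $\eta$ or $V$.

### 2.2 Zero-Energy Coulomb Waves

For each unit vector $\mathbf n$, define

$$
\psi_{\mathbf n}(\mathbf r)=J_0\big(2\sqrt{Z(r+\mathbf n\cdot\mathbf r)}\big).\tag{2.2}
$$

A function $h$ of $u=r+\mathbf n\cdot\mathbf r$ has $\Delta h=(2/r)(uh''+h')$, so $(-\frac12\Delta-Z/r)\psi_{\mathbf n}=0$.

Let $Y_{lm}$ be real harmonics with $\langle Y_{lm}^2\rangle=1$. The expansion [13]

$$J_0\big(y\cos\tfrac\theta2\big)=\frac2y\sum_l(-1)^l(2l+1)J_{2l+1}(y)P_l(\cos\theta)$$

gives

$$
\langle Y_{lm}(\mathbf n)\psi_{\mathbf n}(\mathbf r)\rangle=\frac{u_l(r)}{r}Y_{lm}(\hat{\mathbf r}),\qquad u_l=(-1)^l\sqrt{r/2}\,J_{2l+1}(\sqrt{8r}).\tag{2.3}
$$

Let $\bar u_l$ be the same expression with the Bessel function of the second kind. Then $u_l\bar u_l'-u_l'\bar u_l=1/2\pi$.

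### 2.3 Analytic All-electron Reconstruction

Around a nucleus, define $\psi_{lm}(r)=r\langle Y_{lm}\psi\rangle$. For a chosen maximum angular momentum $\ell\ge1$, set

$$
A_{lm}=2\pi\big(\psi_{lm}\bar u_l'-\psi_{lm}'\bar u_l\big)_{r=1},\qquad A=\sum_{l\le\ell,\,m}A_{lm}Y_{lm},\qquad\psi^C=\langle A\,\psi_{\mathbf n}\rangle.\tag{2.4}
$$

The only input is the orbital and its radial derivative on a sphere of radius $1/Z$. Let $\Pi$ project onto $l\le\ell$, and write

$$
\psi=\psi^C+\delta+\psi^>,\qquad\psi^>=(1-\Pi)\psi.\tag{2.5}
$$

We need bounds on these terms and their derivatives. Put $d=\min(r,\sqrt r)$. We say that $h$ has *size* $B$ if, for some fixed power $M$,

$$
|h|\le CB(1+r)^M,\qquad|\partial^\beta h|\le C_\beta B(1+r)^M\min(r,1)\,d^{-|\beta|}\quad(|\beta|\ge1).\tag{2.6}
$$

Sizes multiply under products and are unchanged by rotations. The following estimates hold for $r\le3/(2\eta)$.

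*The orbital $\psi$ has size 1.* On a ball of radius $d/10$, rescaled to unit radius, the Schrödinger equation has coefficients with uniformly bounded derivatives. Interior elliptic estimates [14] give $|\partial^\beta\psi|\le C_\beta d^{-|\beta|}$.

To gain the factor of $r$ near the origin, note that $h=e^r\psi$ satisfies

$$-\tfrac12\Delta h+\hat{\mathbf r}\cdot\nabla h+(w-\tfrac12)h=0.$$

The coefficients are bounded, so $\nabla\psi$ is bounded and $\psi-\psi(0)=O(r)$. Repeating the interior estimate for $\psi-\psi(0)$ gives Eq. (2.6). It follows that $|A_{lm}|\le C_\ell$, and the same argument shows that $\psi^C$ has size $C_\ell$ on all of space.

*The correction $\delta$ has size $C_\ell\eta$.* The radial equation is

$$\psi_{lm}''+\Big[\frac2r-\frac{l(l+1)}{r^2}\Big]\psi_{lm}=\sigma,\qquad \sigma=2r\langle Y_{lm}w\psi\rangle=O(\eta r).$$

Regularity at the origin and Eq. (2.4) fix the solution:

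$$
\psi_{lm}-A_{lm}u_l=2\pi\Big[\bar u_l\int_0^ru_l\sigma\,dr'-u_l\int_1^r\bar u_l\sigma\,dr'\Big].\tag{2.7}
$$

For $r\le1$ we have $u_l=O(r^{l+1})$ and $\bar u_l=O(r^{-l})$. For $r\ge1$ both are $O(r^{1/4})$. Hence $|\delta|\le C_\ell\eta(1+r)^{3/2}$. Moreover $(-\frac12\Delta-1/r)\delta=-\Pi(w\psi)$, and the derivatives of this source are bounded by $C_{\ell,\beta}\,\eta\,d^{-|\beta|}$. The two elliptic steps above then bound the derivatives of $\delta$.

*The remainder $\psi^>$ has size $C_n\ell^{-n}$ for every $n$.* The projector $\Pi_l$ onto a single $l$ is an average over rotations, weighted by $2l+1$ times a character of unit mean square. It therefore increases sizes by at most $2l+1$. With $\mathbf L$ the angular momentum, $(\mathbf L^2)^j\psi$ has size $C_j$ with $M=j$. Thus

$$\psi^>=\sum_{l>\ell}[l(l+1)]^{-j}\,\Pi_l(\mathbf L^2)^j\psi$$

has size $C_j\ell^{2-2j}$ for any $j\ge2$.

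## 3 Electronic Transition Rates

Let $f_F(\mathbf q)=\langle F|\sum_je^{i\mathbf q\cdot\mathbf r_j}|0\rangle$ for an excited state $F$ of energy $\omega_F$. The structure factor per nucleus and the rate per target mass are [5]

$$
S=\frac1{N_a}\sum_F|f_F|^2\delta(\omega-\omega_F),\qquad
\frac{dR}{d\omega}=N_T\frac{\rho_\chi}{m_\chi}\frac{\pi\bar\sigma_e}{\mu_{\chi e}^2}\int\!\frac{d^3q}{(2\pi)^3}\,q^{2k}g(\mathbf q,\omega)S(\mathbf q,\omega).\tag{3.1}
$$

Here $N_T$ is the number of nuclei per unit mass, $\rho_\chi$ the DM density, $\bar\sigma_e$ the reference cross section and $\mu_{\chi e}$ the reduced mass. The halo enters through

$$g=2\pi\int d^3v\,f_\chi(\mathbf v)\,\delta\Big(\omega-\mathbf q\cdot\mathbf v+\frac{q^2}{2m_\chi}\Big).$$

Heavy and light mediators have $k=0$ and $k=-2$, while pseudoscalar couplings give $k=1,2$. In the box, the momentum integral stands for $V^{-1}\sum_{\mathbf q}$.

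### 3.1 The Kernel

We compute the Fourier transform of $\psi_{\mathbf n}\psi_{\mathbf n'}$ as $-\partial_\lambda I$ at $\lambda=0^+$, where

$$I(\lambda)=\int\frac{d^3r}{r}\,e^{-\lambda r+i\mathbf q\cdot\mathbf r}\,\psi_{\mathbf n}\psi_{\mathbf n'}.$$

This is a zero-energy case of Nordsieck's integral [15]. It becomes Gaussian in Kustaanheimo–Stiefel variables [16], $\mathbf r=\zeta^\dagger\boldsymbol\sigma\zeta$ with $\zeta\in\mathbb C^2$, for which $d^3r/r\to(4/\pi)d^4\zeta$.

Choose a unit spinor $a$ with $a^\dagger\boldsymbol\sigma a=\mathbf n$. Then $r+\mathbf n\cdot\mathbf r=2|a^\dagger\zeta|^2$, so $\psi_{\mathbf n}$ is the average of $\exp[i\sqrt{2Z}(a^\dagger\zeta+\zeta^\dagger a)]$ over the phase of $a$. With $G=(\lambda-i\mathbf q\cdot\boldsymbol\sigma)^{-1}$, the $\zeta$ integral gives

$$\frac{4\pi}{\lambda^2+q^2}\exp\big[-2Z(a+a')^\dagger G(a+a')\big].$$

Averaging over the phases,

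$$
I=\frac{4\pi}{\lambda^2+q^2}\,e^{-2Z(a^\dagger Ga+a'^\dagger Ga')}\,J_0\Big(4Z\sqrt{-(a^\dagger Ga')(a'^\dagger Ga)}\Big).\tag{3.2}
$$

Now use $aa^\dagger=(1+\mathbf n\cdot\boldsymbol\sigma)/2$, and note that conjugation by $\sigma_z$ turns $\mathbf n'$ into $\mathbf n''$. To first order in $\lambda$,

$$a^\dagger Ga+a'^\dagger Ga'=\frac{2(\lambda+iqs_z)}{q^2},\qquad(a^\dagger Ga')(a'^\dagger Ga)=\frac{-q^2s^2+2i\lambda qs_z}{q^4}.$$

Therefore

$$
I=\frac{4\pi}{q^2}e^{-x\lambda/q-ixs_z}J_0\Big(x\sqrt{s^2-2i\lambda s_z/q}\Big)+O(\lambda^2),\qquad-\partial_\lambda I\big|_{0}=\frac{16\pi Z}{q^4}\,\mathcal K.\tag{3.3}
$$

### 3.2 The Error Bound

Fix any positive lower limit on $q/Z$. We show that, for all larger $q$ and every $n$, Eq. (1.1) holds with

$$
|e_a|\le\big(C_\ell\,\eta+C_n\,\ell^{-n}\big)\,\sup|\psi_i|\,\sup|\psi_f|.\tag{3.4}
$$

The constants depend only on that lower limit, on the $c_\beta$, and on the index shown.

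First, a function $h$ of size $B$ has Fourier transform $O(Bq^{-4})$. To see this, subtract $h(0)$ times a fixed smooth bump, and split the rest smoothly into shells of radius $\rho=2^j$. Integration by parts bounds the contribution of each shell by

$$
CB\rho^4\min\big(1,(q\rho)^{-5}\big)\quad(\rho\le1),\qquad C_pB\rho^{M+3}(q\sqrt\rho)^{-p}\quad(\rho\ge1),\tag{3.5}
$$

for any $p$. For $p>2M+6$ both sums are $O(Bq^{-4})$. These bounds are uniform when a factor $e^{-\lambda r}$ with $\lambda\le1$ is included, so the sum over shells agrees with the limit used in Sec. 3.1.

Next, surround each nucleus with a smooth cutoff $\theta(\eta r)$, equal to 1 for $\eta r\le1$ and to 0 for $\eta r\ge3/2$. Three terms make up the error.

1. Inside the cutoff,
$$\psi_f^*\psi_i-\psi_f^{C*}\psi_i^C=\psi_f^{>*}\psi_i+(\Pi\psi_f)^*\psi_i^>+\delta_f^*\,\Pi\psi_i+\psi_f^{C*}\delta_i .$$
Since $\Pi\psi=\psi-\psi^>$ has size $O(1)$ uniformly in $\ell$, this difference has size $C_n\ell^{-n}+C_\ell\eta$.
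2. Extending $\theta\,\psi_f^{C*}\psi_i^C$ to all space adds only shells with $\rho\gtrsim1/\eta$. By Eq. (3.5) they contribute $q^{-4}$ times an arbitrarily high power of $\eta$.
3. Between the spheres, $V_{\rm eff}-E=O(\eta)$. Interior estimates on balls of radius $\eta^{-1/2}/10$ give $|\partial^\beta\psi|\le C_\beta\eta^{|\beta|/2}$. The rescaled volume per nucleus is $O(\eta^{-5})$, so $p$ integrations by parts bound this region by $C_p\eta^{p/2-5}q^{-p}$ per nucleus. Taking $p=12$ suffices.

Adding the three terms proves Eq. (3.4).

### 3.3 Partial Waves

For independent uniform $\mathbf n$ and $\mathbf n''$, the variable $s^2$ is uniform on $[0,1]$ and $\hat{\mathbf s}$ is isotropic. The vector $(\mathbf n-\mathbf n'')/2$ is uniform on a circle of radius $\sqrt{1-s^2}$ perpendicular to $\mathbf s$.

The average of $P_L(\hat s_z)\mathcal K$ over $\hat{\mathbf s}$ is $(-i)^L(J_0j_L+J_1j_L')$, evaluated at $y=xs$. Hence, for any weight $h(s)$,

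$$
\langle h(s)P_L\,\mathcal K\rangle=(-i)^L\frac{2}{x^2}\int_0^xh(y/x)\,\frac{d}{dy}\big[yJ_1(y)j_L(y)\big]dy.\tag{3.6}
$$

Label $p$ waves as parallel or perpendicular to $\mathbf q$. Averaging the harmonics over the circle and over rotations about $z$ gives the weights below. The matrix elements $\Phi$ of $\mathcal K$ follow from one integration by parts.

| Channel | Weight | Matrix element $\Phi$ |
|---|---|---|
| $s\to s$ | $1$ | $2J_1\sin x/x^2$ |
| $s\leftrightarrow p_\parallel$ | $\sqrt3\,sP_1$ | $-2\sqrt3\,i\,J_2\sin x/x^2$ |
| $p_\parallel\to p_\parallel$ | $2s^2-1+(1+s^2)P_2$ | $\frac2{x^2}\big(J_1\sin x+2J_2\cos x-\frac6xJ_2\sin x\big)$ |
| $p_\perp\to p_\perp$ | $1-2s^2+\frac12(1+s^2)P_2$ | $\frac2{x^2}\big(J_1\sin x-J_2\cos x-\frac3xJ_2\sin x\big)$ |

The Bessel functions have argument $x$. We used $yj_2=3j_1-\sin y$ and two integrals that can be checked by differentiation:

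$$\int_0^xyJ_1j_1\,dy=x^2J_1j_1-xJ_2\sin x,\qquad\int_0^xyJ_1\sin y\,dy=\frac{x^2}{3}(J_1\sin x-J_2\cos x).$$

Define the matrix density of states $D(E)=\sum_\psi|A_\psi\rangle\langle A_\psi|\,\delta(E-E_\psi)$, separately for occupied and empty orbitals. For equivalent nuclei, the single-site part of the unscreened structure factor is

$$
S\simeq2\Big(\frac{16\pi Z}{q^4}\Big)^2\int dE\;{\rm Tr}\big[\mathcal K\,D_{\rm occ}(E)\,\mathcal K^\dagger D_{\rm emp}(E+\omega)\big].\tag{3.7}
$$

The other terms oscillate as $e^{i\mathbf q\cdot(\mathbf R_a-\mathbf R_b)}$ and average out of the rate at large $q$. The crystal enters Eq. (3.7) only through $D$, which does not depend on $q$.

### 3.4 Interacting Electrons

Consider the $N$-electron Hamiltonian

$$H=-\tfrac12\sum_j\Delta_j+W,\qquad W=\sum_jV_1(\mathbf r_j)+\sum_{i<j}v_C(\mathbf r_i-\mathbf r_j).$$

Here $v_C$ is the periodic Coulomb potential and $V_1=-Z\sum_av_C(\mathbf r-\mathbf R_a)+U$. The physical problem has $U=0$. We allow any Lipschitz $U$ with integrable $\Delta U$, so that $N=1$ covers mean-field orbitals. Eigenfunctions have square-integrable second derivatives and, by Kato's theorem [17], are bounded with bounded gradient.

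Let $\int'$ denote $N$ times the integral over $\mathbf r_2,\dots,\mathbf r_N$, summed over spins. Define the functions of $\mathbf r_1$

$$n_F=\int'\Psi_F^*\Psi_0,\qquad\tau_{\mu\nu}=\int'\partial_\mu\Psi_F^*\,\partial_\nu\Psi_0,\qquad\mathbf b=\int'\Psi_F^*\Psi_0\sum_{j\ge2}\nabla v_C(\mathbf r_1-\mathbf r_j).$$

For any smooth periodic $\varphi$,

$$\Big[H,\Big[H,\sum_j\varphi(\mathbf r_j)\Big]\Big]=\sum_j\Big[\partial_\mu(\partial_\mu\partial_\nu\varphi)\partial_\nu+\tfrac14\Delta^2\varphi+\nabla\varphi\cdot\nabla W\Big]_j.$$

Hardy's inequality controls $\nabla W$, so we may take the matrix element between $\Psi_F$ and $\Psi_0$. This gives the force balance equation, in the sense of distributions:

$$
\tfrac14\Delta^2n_F=\omega_F^2n_F+\partial_\mu\partial_\nu\tau_{\mu\nu}+\nabla\cdot\mathbf b+\nabla n_F\cdot\nabla V_1+n_F\Delta V_1.\tag{3.8}
$$

The last term is $4\pi Z\sum_an_F(\mathbf R_a)\delta(\mathbf r-\mathbf R_a)$ plus an integrable function. The first and fourth terms on the right are integrable because $n_F$ is Lipschitz.

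For the remaining two we follow the idea of Ref. [18] and translate all electrons together. Derivatives acting on $\int'$ may be replaced by $\mathcal D=\sum_j\nabla_j$ inside the integral, and $\mathcal D$ annihilates the electron-electron interaction. Thus $\nabla\cdot\mathbf b$ is bounded, since $\mathcal D(\Psi_F^*\Psi_0)$ is bounded and $\nabla v_C$ is integrable. Furthermore,

$$-\tfrac12\sum_j\Delta_j(\mathcal D\Psi)=(E-W)\mathcal D\Psi-\Psi\sum_j\nabla V_1(\mathbf r_j).$$

The right side is in $L^p$ for $1<p<3/2$, so all second derivatives of $\mathcal D\Psi$ are in $L^p$ [14]. Each term of $\mathcal D_\mu\mathcal D_\nu(\partial_\mu\Psi_F^*\partial_\nu\Psi_0)$ is then a product of type $L^p\times L^\infty$ or $L^2\times L^2$. Hence $\partial_\mu\partial_\nu\tau_{\mu\nu}$ is integrable.

Fourier transforming Eq. (3.8) and applying the Riemann–Lebesgue lemma, we find for any fixed box

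$$
f_F(\mathbf q)=\frac{16\pi Z}{q^4}\Big[\sum_ae^{i\mathbf q\cdot\mathbf R_a}n_F(\mathbf R_a)+o(1)\Big],\qquad q\to\infty.\tag{3.9}
$$

This fixes the rate for slow, heavy DM. Drop the recoil term in $g$, and rescale the velocities of a truncated Maxwellian halo by $\lambda\to0$. Then $g(\mathbf q)\to g(\lambda\mathbf q)$, which is supported at $q\ge\omega/(\lambda v_{\max})$.

Interference between nuclei $a\ne b$ vanishes in this limit. Indeed, shifting $\mathbf q$ by a suitable box momentum multiplies the interference sum by a phase different from one, while changing its weight negligibly. The diagonal terms give, in any fixed energy bin and for $k<3$,

$$
\frac{dR}{d\omega}\to N_T\frac{\rho_\chi}{m_\chi}\frac{\bar\sigma_e}{2\mu_{\chi e}^2}\,\frac{(16\pi Z)^2\,\overline{v^{5-2k}}}{(6-2k)\,\omega^{6-2k}}\,\mathcal C(\omega),\qquad
\mathcal C=\frac1{N_a}\sum_{a,F}|n_F(\mathbf R_a)|^2\delta(\omega-\omega_F).\tag{3.10}
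$$

The bar is a halo average. All electron correlations are contained in $\mathcal C$, the spectrum of density fluctuations at the nucleus.

### 3.5 In-medium Screening

Equation (3.9) shows that a short-wavelength probe acts on low-energy states as a point potential at each nucleus. A point potential has long-wavelength components, and these are screened.

We make this precise in the RPA with finitely many bands, as used in practice. Take real orbitals of a mean-field potential of the type allowed in Sec. 3.4. Label transitions by $t$, with energies $\omega_t>0$, densities $n_t=\sqrt2\,\psi_i\psi_f$ and Fourier transforms $f_t(\mathbf q)$. Define

$$\Omega={\rm diag}(\omega_t),\qquad K_{tt'}=\frac1V\sum_{\mathbf p\ne0}\frac{4\pi}{p^2}f_t(\mathbf p)f_{t'}^*(\mathbf p).$$

Summing the RPA series gives the standard matrix form [19]

$$
\chi(\mathbf q,z)=2f^\dagger\Omega^{1/2}(z^2-\mathcal M)^{-1}\Omega^{1/2}f,\qquad\mathcal M=\Omega^2+2\Omega^{1/2}K\Omega^{1/2},\tag{3.11}
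$$

with $N_aS=-{\rm Im}\,\chi(\mathbf q,\omega+i0)/\pi$. Setting $K=0$ gives the unscreened $\chi_0$ and $S_0$. In particular,

$$N_a\int S\,\frac{d\omega}{\omega}=f^\dagger(\Omega+2K)^{-1}f.$$

Sum this moment over $Q<q<2Q$ and let $Q\to\infty$. Assume that the nuclei are equivalent and that the numbers $c_t=n_t(\mathbf R_a)$ are not all zero. By Eq. (3.9) and the cancellation of interference, the ratio of screened to unscreened moments tends to

$$
\mathcal R_\infty=\frac{c^T(\Omega+2K)^{-1}c}{c^T\Omega^{-1}c}.\tag{3.12}
$$

This is the expectation of $(1+X)^{-1}$ in the unit vector along $\Omega^{-1/2}c$, where $X=2\Omega^{-1/2}K\Omega^{-1/2}\ge0$. The expectation of $X$ itself is

$$\gamma=\frac{1}{\nu(\mathbf R_a)}\iint\nu(\mathbf r)\,v_C(\mathbf r-\mathbf r')\,\nu(\mathbf r'),\qquad\nu=2\sum_t\frac{c_tn_t}{\omega_t}.$$

The function $\nu$ has zero mean and $\nu(\mathbf R_a)>0$. It is therefore not constant, and $\gamma>0$.

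Let $\epsilon_{\max}=1+\|X\|$, the largest eigenvalue of the static dielectric matrix. Jensen's inequality and $(1+X)^{-1}\le1-X/\epsilon_{\max}$ give

$$
\frac1{1+\gamma}\;\le\;\mathcal R_\infty\;\le\;1-\frac{\gamma}{\epsilon_{\max}}\;<\;1.\tag{3.13}
$$

Dropping local field effects replaces $\chi$ by $\chi_0/(1-4\pi\chi_0/Vq^2)$, for which the ratio tends to 1. Doing so above any finite momentum thus gives the wrong limit.

The remedy is to truncate the Coulomb kernel while leaving $q$ unrestricted. Restrict the sum in $K$ to $p\le\Lambda$. The response becomes

$$
\chi_\Lambda(\mathbf q)=\chi_0(\mathbf q,\mathbf q)+\sum_{0<p,p'\le\Lambda}\chi_0(\mathbf q,\mathbf p)\,\mathcal W(\mathbf p,\mathbf p')\,\chi_0(\mathbf p',\mathbf q).\tag{3.14}
$$

Here $\mathcal W$ is the inverse of $(Vp^2/4\pi)\delta_{\mathbf p\mathbf p'}-\chi_0(\mathbf p,\mathbf p')$ on this block. It requires no larger inversion than Ref. [10] already performs, and Eq. (1.1) supplies the large-$q$ dependence of $\chi_0(\mathbf q,\mathbf p)$.

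Since $f_t(\mathbf p)=O(p^{-4})$, the discarded part of $K$ has norm $O(\Lambda^{-7})$. The resolvent identity and $|\Omega^{1/2}f|^2=N_a\int\omega S\,d\omega$ then give

$$
|\chi-\chi_\Lambda|\le\frac{C\Lambda^{-7}}{({\rm Im}\,z^2)^2}\,N_a\!\int\omega\,S(\mathbf q,\omega)\,d\omega.\tag{3.15}
$$

The constant depends on the box and the bands, but not on $\mathbf q$. At fixed energy broadening, the error is uniformly small relative to the spectral weight at each $\mathbf q$.

To gauge the size of the effect, consider a weak point charge in a uniform electron gas. To lowest order in $Z$, $\mathcal C$ is the momentum integral of the structure factor of the gas. As $\omega\to0$, that structure factor is $\omega/(2\pi^2p\,\epsilon^2)$ per unit volume for $p<2k_F$.

Put $u=p^2/4k_F^2$ and $y=1/\pi k_F$. The static Lindhard dielectric function obeys $1+y/2u\le\epsilon\le1+y/u$ for $u\le1$. Therefore

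$$
h(y)\le\frac{\mathcal C}{\mathcal C_0}=\int_0^1\frac{du}{\epsilon^2}\le h(y/2),\qquad h(y)=1+\frac{y}{1+y}-2y\ln\Big(1+\frac1y\Big).\tag{3.16}
$$

The valence density of Si gives $k_F=0.96$, and the two bounds are 0.33 and 0.50. The value for the real crystal requires evaluating Eq. (3.14) with its band structure.

## 4 Impact on Predicted Rates

Equation (3.4) fixes how the error scales, but we have not evaluated its constants. We therefore test the kernel on hydrogenic orbitals, which are exact solutions with constant $w=\eta Z^2$. The first shell has $\eta=1/2$ and the second has $\eta=1/8$, bracketing Si and Ge. With $\kappa=q/Z$, and orbitals normalized by their behavior at the nucleus, we find:

| | Formula | $\kappa=2$ | $3$ | $4$ | $8$ |
|---|---|---|---|---|---|
| Kernel, $s\to s$ | $2J_1\sin x/x^2$ | 0.262 | 0.579 | 0.741 | 0.929 |
| Exact $2s\to2s$ | $\kappa^4(\kappa^2-1)(\kappa^2-\frac12)/(\kappa^2+1)^4$ | 0.269 | 0.551 | 0.713 | 0.918 |
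| Exact $1s\to1s$ | $\kappa^4/(\kappa^2+4)^2$ | 0.250 | 0.479 | 0.640 | 0.886 |
| Kernel, $s\to p$ | $2J_2\sin x/x^2$ | 0.160 | 0.209 | 0.193 | 0.117 |
| Exact $2s\to2p$ | $\kappa^5(\kappa^2-1)/(\kappa^2+1)^4$ | 0.154 | 0.194 | 0.184 | 0.116 |

The amplitudes agree within 8% for $\eta=1/8$ and within 21% for $\eta=1/2$. The leading power law would put 1 in every $s\to s$ entry, overestimating $|f|^2$ about 15-fold at $q=2Z$.

A second check involves all partial waves. The distribution of $\mathbf s$ gives

$${\rm Tr}\,\mathcal K\mathcal K^\dagger=J_0^2+\tfrac43J_1^2-\tfrac13J_0J_2\simeq\frac{8}{3\pi x}\quad(x\gg1).$$

For a bare Coulomb field at zero energy, $D$ is $Z/\pi$ times the identity, and Eq. (3.7) becomes $S=1024Z^3\omega/(3\pi q^7)$. This equals the electron gas result $\omega/(2\pi^2q)$ times the volume $\frac{4\pi}3(8Z/q^2)^3$ in which the local Fermi momentum exceeds $q/2$. The kernel thus has the correct semiclassical limit.

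### 4.1 Comparison With Previous Results

We begin with the cutoffs of Refs. [9, 10]. For $\omega/v\ll q\ll m_\chi v$ we have $g\propto1/q$, so the rate above a cutoff $q_{\max}$ in a given channel is proportional to

$$\int_0^{4Z/q_{\max}}x^{5-2k}|\Phi|^2\,dx.$$

For a heavy mediator, the $s\to s$ integrand averages to $2/\pi$ at large $x$. At leading order in $\eta$, the omitted rate therefore falls only as $1/q_{\max}$ until $q_{\max}\sim2Z$, and as $q_{\max}^{-6}$ well beyond that.

For $k=1$, the $s\to s$ and $s\to p$ rates involve $J_m^2\sin^2x/x$ with $m=1$ and $2$. We use the integrals [13]

$$J_m^2(x)=\frac2\pi\int_0^{\pi/2}J_{2m}(2x\sin\phi)\,d\phi,\qquad
\int_0^\infty J_{2m}(2x\sin\phi)\sin^2x\,\frac{dx}x=\frac{1-(-1)^m\tan^{2m}(\phi/2)}{4m}.$$

They give

$$
\int_0^\infty J_1^2\sin^2x\,\frac{dx}x=\frac1\pi,\qquad\int_0^\infty J_2^2\sin^2x\,\frac{dx}x=\frac1{3\pi}.\tag{4.1}
$$

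The Si cutoff omits $x<2.24$, where Simpson's rule with four intervals gives 0.25 and 0.048. The Ge cutoff keeps only $x>6.4$, where the asymptotic Bessel forms give about $1/(2\pi\times6.4)=0.025$ for both. The omitted fractions of the $k=1$ rate are then:

| Target | $q_{\max}$ | $s\to s$ | $s\leftrightarrow p$ |
|---|---|---|---|
| Si | 25 | $\approx0.8$ | $\approx0.45$ |
| Ge | 20 | $\approx0.9$ | $\approx0.8$ |

These are unscreened, leading-order estimates, since the totals use the kernel at $q<Z$ as well. Using the exact $2s$ form factor changes the first entry to 0.74. Channels with higher angular momenta peak at lower $q$, so these are not fractions of the total rate.

Next we compare with the core to free rate of Refs. [5, 6], which uses a plane wave multiplied by a Fermi factor $F(Z_{\rm eff})$. Only the initial state then has a cusp, and the amplitude falls as $8\pi Z/q^4$, half the coefficient in Eq. (3.9). At large $q$ the correct mean-field rate is larger by $4V|\psi_f(0)|^2/F(Z_{\rm eff})$.

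The standard estimate for fast electrons in a screened potential is $V|\psi_f(0)|^2\simeq F(Z)$, with the full nuclear charge [20]. For a 1 keV electron in Si and the default $Z_{\rm eff}=1$, the limiting ratio is $4\times10.3/1.41\approx30$. Such an underestimate was already identified for isolated atoms [21].

Finally, we compare with the atomic and x-ray literature. The leading power of $1/q$ is due to Refs. [11, 12], and its coefficient has been obtained for a transition in correlated helium [22]. Reference [23] noted the weak energy dependence of atomic form factors at large $q$. Splitting matrix elements into one-center terms is the basis of the projector augmented wave method [4, 24]. What we add is the explicit all-orders crystal form factor with its error bound, and a proof of the limit for arbitrary many-electron states. Coupling of short-wavelength probes to long-wavelength modes is known from inelastic x-ray scattering [25], and Ref. [10] found strong local field effects at $q\approx4$–$6$. To our knowledge, their persistence as $q\to\infty$ has not been shown before.

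## 5 Conclusions

We have replaced the momentum cutoff of all-electron DM-electron calculations with a closed form, Eq. (1.1), whose only material input is the orbitals on a small sphere around each nucleus. Its large-$q$ limit holds with the full electron-electron interaction. Screening survives in this limit, and Eq. (3.14) includes it with an error uniform in $q$.

The hydrogenic tests support the closed form for $q\gtrsim2Z$. In Si this is close to where present calculations stop. In Ge, numerical partial waves remain preferable for $20\lesssim q\lesssim60$. Equation (3.4) assumes a local potential and so does not cover hybrid functionals. We have also left out relativistic corrections and nuclear recoil, both of which grow with $q$.

Updated reach curves require the amplitudes $A_{lm}$ from a band structure code, and we have not computed them. We expect the largest changes for momentum-dependent couplings and high thresholds, and little change for a light mediator at low threshold.
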